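\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\To}{\mathbb{T}}
\newcommand{\Ze}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fin}{\ \ \ \ $\Box$}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Df}[Th]{Definition}
\newtheorem{Rm}[Th]{Remark}

\title{Cartan's Lemma for Plurisubharmonic Functions\\
and the Metric Size of Pluripolar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove a Cartan lemma for arbitrary plurisubharmonic functions in which
disks are replaced by neighbourhoods of algebraic hypersurfaces. It gives a
metric description of pluripolar sets with the same critical gauge as in the
plane. As applications we find the critical Gevrey exponent for pluripolarity
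of submanifolds, reduce the Remez inequality for an arbitrary measure to
polynomials of one fixed degree, and show that a self-affine set is pluripolar
only if it lies in an algebraic hypersurface.
\end{abstract}

\section{Introduction.}
{\bf 1.1.}
Let $Z\subset\Co^{n}$ be an algebraic hypersurface. We call the set
$$
Z^{\delta}:=\{z\in\Co^{n}:\ \dist(z,Z)<\delta\}
$$
a {\em tube} of width $\delta$ and degree $\deg Z$. For $\kappa>0$ and
$E\subset\Co^{n}$ put
\begin{equation}\label{cont}
\Lambda_{\kappa}(E):=\inf\Big\{\sum_{j}
\frac{\deg Z_{j}}{(\log 1/\delta_{j})^{\kappa}}\ :\
E\subset\bigcup_{j}Z_{j}^{\delta_{j}},\ \ \delta_{j}\leq\frac12\Big\}.
\end{equation}
If $n=1$, a tube of degree $D$ is a union of $D$ disks, and $\Lambda_{\kappa}$
is the Hausdorff content with gauge $(\log 1/t)^{-\kappa}$. Below $B(x,t)$ is
the open ball with center $x$ and radius $t$, and $B_{t}:=B(0,t)$.

By Cartan's lemma, a subharmonic function in the plane is bounded from below
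outside disks with small $\sum r_{j}^{d}$, and $d>0$ is arbitrary. Brudnyi [B]
derived from this a Remez type inequality on fractal sets of any positive
dimension. He observed that it fails for plurisubharmonic ({\em psh}) functions
in $\Co^{n}$, and he recovered it for $\log|F|$, where $F$ is a holomorphic map
with isolated elliptic zeros. For general psh functions, coverings by balls
work only in dimensions $d>2n-2$, see [Z] and, for polynomials, [BB]; the
Cartan sets of [GS] are described by their sections by coordinate lines. At the
other end, Labutin [L] proved that a set of finite Hausdorff measure with gauge
$(\log 1/t)^{-n}$ is pluripolar. Between these two sizes Hausdorff measures do
not distinguish pluripolar sets from other sets.

Our aim is to show that the planar theory extends to all psh functions once
disks are replaced by tubes. Fix $0<r<1$ and let $f$ be a psh function in
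$B_{1}$ with
\begin{equation}\label{m1m2}
\sup_{B_{1}}f\leq M_{1},\qquad \sup_{B_{r}}f\geq M_{2}\qquad (M_{2}<M_{1}).
\end{equation}
We say that a hypersurface has {\em size} at most $D$ if it is the zero set of
a polynomial of degree at most $D$ whose coefficients are Gaussian integers of
modulus at most $e^{D}$.

\begin{Th}\label{cartan}
There are positive constants $c$ and $H_{0}$, depending on $n,r$ only, with the
following property. Let $f$ satisfy (\ref{m1m2}), let $0<H\leq H_{0}$ and
$\delta_{j}:=H^{2^{j}}$. Then there are algebraic hypersurfaces $Z_{j}$,
$j\geq 0$, of size at most $c(j+1)^{2}\log(1/\delta_{j})$ such that
$$
f(z)\geq M_{1}-c(M_{1}-M_{2})\log\frac{1}{H}\qquad
\mbox{for }\ z\in B_{r}\setminus\bigcup_{j\geq0}Z_{j}^{\delta_{j}}.
$$
\end{Th}
In particular, for every $d>0$ these tubes satisfy
\begin{equation}\label{sum}
\sum_{j}\deg Z_{j}\cdot\delta_{j}^{d}\leq C(n,r,d)\,H^{d}\log\frac1H .
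\end{equation}
The degrees in Theorem \ref{cartan} are small enough to reach the logarithmic
gauges as well.

\begin{Th}\label{polar}
Let $E\subset\Co^{n}$. If $\Lambda_{1}(E)=0$, then $E$ is pluripolar. If $E$ is
pluripolar, then $\Lambda_{\kappa}(E)=0$ for every $\kappa>1$.
\end{Th}
For $n=1$ this is the classical comparison of logarithmic capacity with
Hausdorff measures, see, e.g., [C]. The first statement is easy in any
dimension, and the content of the theorem is the second one. The exponent $1$
is exact in both, see Remark \ref{exact}.

\medskip
{\bf 1.2.}
Diederich and Forn{\ae}ss [DF] constructed a $C^{\infty}$ curve in $\Co^{2}$
which is not pluripolar. This raised the problem of how much smoothness forces
a manifold of real dimension $m<n$ in $\Co^{n}$ to be pluripolar. Recall that a
map $\Phi$ of the torus $\To^{m}=\mathbb{R}^{m}/\Ze^{m}$ belongs to the Gevrey
class $G^{s}$, $s\geq1$, if its Fourier coefficients are
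$O(e^{-c|k|^{1/s}})$ for some $c>0$. Coman, Levenberg and Poletsky [CLP] for
curves, and Eroshkin [E] in higher dimensions, proved that $s<n/m$ is
sufficient. We show that this is the true threshold.

\begin{Th}\label{gevrey}
Let $1\leq m<n$ and $s>n/m$. There is an embedding $\Phi:\To^{m}\to\Co^{n}$ of
class $G^{s}$ such that $\Phi(A)$ is not pluripolar for any set
$A\subset\To^{m}$ of positive Lebesgue measure.
\end{Th}
In fact, almost every Gaussian Fourier series with the corresponding decay has
this property. We do not settle the case $s=n/m$. The same proof gives

\begin{Th}\label{diffeo}
Let a compact set $K\subset\Co^{n}$ have positive Hausdorff measure with gauge
$(\log 1/t)^{-\kappa}$ for some $\kappa>n$. Then there are $C^{\infty}$
diffeomorphisms $\Phi$ of $\Co^{n}$, arbitrarily close to the identity, such
that $\Phi(K)$ is not pluripolar.
\end{Th}
This applies to every compact set of positive Hausdorff dimension. By Labutin's
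theorem, the statement is false for $\kappa=n$.

\medskip
{\bf 1.3.}
We now turn to traces of psh functions. Let $n\geq2$ and let $\sigma_{k}$ be the
largest integer $\sigma$ with $\binom{\sigma+n-2}{n-1}<\binom{k+n}{n}$. It grows
like $k^{n/(n-1)}$. For a polynomial $Q$ we write $\|Q\|:=\sup_{B_{1}}|Q|$. The
next result assumes no regularity of the measure or of its support.

\begin{Th}\label{remez}
For a probability measure $\mu$ with compact support in $B_{r}$ the following
conditions are equivalent.

{\rm (a)} There are $c,C>0$ such that for any psh $f$ satisfying (\ref{m1m2})
and any Borel set $\omega\subset B_{r}$ with $\mu(\omega)>0$
$$
\sup_{B_{r}}f\leq\sup_{\omega}f+c(M_{1}-M_{2})\log\frac{C}{\mu(\omega)} .
$$

{\rm (b)} There are $a,d>0$ such that
$\mu(Z^{\delta})\leq a\deg Z\cdot\delta^{d}$ for all tubes $Z^{\delta}$.

{\rm (c)} There are $k\geq1$, $\alpha>(2n-2)/\sigma_{k}$ and $C>0$ such that
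$\mu\{|Q|<\epsilon\|Q\|\}\leq C\epsilon^{\alpha}$ for all $\epsilon>0$ and all
polynomials $Q$ of degree at most $k$.

Such a measure vanishes on pluripolar sets.
\end{Th}
For example, (a) holds in $\Co^{2}$ as soon as the $\epsilon$-neighbourhood of
every complex line has measure at most $C\epsilon^{\alpha}$ with $\alpha>1$.
The area measure on a piece of the parabola $z_{2}=z_{1}^{2}$ shows that
$\alpha=1$ does not suffice. Condition (a) amounts to uniform exponential
integrability of psh functions. This was proved in [DNS] for Monge--Amp\`ere
measures with H\"older potentials; see also [BH] for dynamical measures of
large entropy.

Let $g_{1},\dots,g_{q}$ be maps which are holomorphic near $\overline{B}_{1}$,
have nonvanishing Jacobians and send $\overline{B}_{1}$ into $B_{r}$. Let
$K=\bigcup g_{i}(K)$ be their attractor. Given $p_{i}>0$ with $\sum p_{i}=1$,
let $\mu=\sum p_{i}(g_{i})_{*}\mu$ be the invariant probability measure on $K$.
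The maps need not be conformal, and the sets $g_{i}(K)$ may overlap.

\begin{Th}\label{ifs}
Either a nonzero function holomorphic in $B_{1}$ vanishes on $K$, or $\mu$
satisfies the conditions of Theorem \ref{remez}. If the maps $g_{i}$ are
affine, the function in the first alternative can be taken to be a polynomial.
\end{Th}
Thus a self-affine subset of $\Co^{n}$ is pluripolar if and only if it lies in
an algebraic hypersurface.

\section{Cartan's Lemma with Tubes.}
Bombieri [Bo] used $L^{2}$-estimates to place the points with large Lelong
number on a hypersurface of controlled degree. We need a statement of this kind
at a finite scale. Its proof adapts Demailly's approximation argument [D],
which rests on the following case of the Ohsawa--Takegoshi theorem [OT].

{\em If $\varphi$ is psh in $B_{1}$ and $\varphi(y)>-\infty$, there is a
holomorphic function $F$ in $B_{1}$ with $F(y)=e^{\varphi(y)}$ and
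$\int_{B_{1}}|F|^{2}e^{-2\varphi}\leq C(n)$.}

In this section all constants depend on $n$ and $r$ only. We write $u_{t}(x)$
for the maximum of $u$ over the closed ball with center $x$ and radius $t$.

\begin{Lm}\label{key}
There are $\delta_{*},C>0$ with the following property. Let $u\leq0$ be psh in
$B_{1}$, let $0<\delta\leq\delta_{*}$ and $0<\epsilon\leq T$, and suppose that
$$
D:=\frac{T}{\epsilon}\log\frac1\delta\leq\delta^{-1/2}.
$$
Then the set
$$
X:=\{x\in B_{r}:\ u_{\delta^{2}}(x)\geq-T,\ \
u_{\delta^{2}}(x)-u_{\delta^{4}}(x)\geq\epsilon\}
$$
is contained in $Z^{\delta}$ for a hypersurface $Z$ of size at most $CD$.
\end{Lm}
{\bf Proof.}
We may suppose that $X\neq\emptyset$. Let $x_{1},\dots,x_{N}$ be a maximal
$\delta/2$-separated subset of $X$. For small $\delta$ we have
$N\leq\delta^{-2n-1}$. Choose $y_{i}$ with $|y_{i}-x_{i}|\leq\delta^{2}$ and
$u(y_{i})=u_{\delta^{2}}(x_{i})$, and set
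$$
\lambda:=\frac{8n+3}{\epsilon}\log\frac1\delta .
$$
Let $F_{i}$ be given by the Ohsawa--Takegoshi theorem for $\varphi=\lambda u$
and $y=y_{i}$. Consider $F=\sum c_{i}F_{i}$, where the $c_{i}$ are independent
and uniformly distributed in the unit disk. Fixing all coefficients but
$c_{i}$, we see that $|F(y_{i})|<e^{\lambda u(y_{i})}/(2N)$ has probability at
most $(2N)^{-2}$. Hence for some choice of the coefficients
\begin{equation}\label{F}
|F(y_{i})|\geq\frac{e^{\lambda u(y_{i})}}{2N}\quad(1\leq i\leq N),\qquad
\int_{B_{1}}|F|^{2}e^{-2\lambda u}\leq CN^{2}.
\end{equation}
The mean value inequality in $B(x_{i},\delta^{4})$ gives, for small $\delta$,
\begin{equation}\label{ratio}
|F(x_{i})|\leq CN\delta^{-4n}e^{\lambda u_{\delta^{4}}(x_{i})}\leq
CN^{2}\delta^{-4n}e^{-\lambda\epsilon}|F(y_{i})|\leq
C\delta|F(y_{i})|\leq\frac{|F(y_{i})|}{10}.
\end{equation}
Since $\lambda T=(8n+3)D$ and $D\geq\log(1/\delta)$, we also have
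$|F(y_{i})|\geq e^{-C_{1}D}$.

Put $r_{1}=(1+r)/2$ and $r_{2}=(3+r)/4$. As $u\leq0$, (\ref{F}) implies
$|F|\leq CN\leq e^{CD}$ in $B_{r_{2}}$. By Cauchy's inequalities, a Taylor
polynomial of $F$ of degree at most $CD$ approximates $F$ in $B_{r_{1}}$ within
$e^{-C_{1}D}/20$, and its coefficients are at most $e^{CD}$. Round them to
$M^{-1}\Ze[i]$, where the integer $M\leq e^{CD}$ is so large that the values in
$B_{1}$ change by at most $e^{-C_{1}D}/20$. After multiplication by $M$ we get
a polynomial $P$ whose zero set $Z$ has size at most $CD$. By (\ref{ratio}),
$$
|P(x_{i})|\leq\tfrac12|P(y_{i})|,\qquad
0<S:=\sup_{B_{r_{1}}}|P|\leq e^{CD}|P(y_{i})| .
$$

Suppose that $P$ has no zeros in $B(y_{i},\delta/4)$. Then $h=\log(S/|P|)$ is
nonnegative and harmonic in this ball, and Harnack's inequality yields
$$
\log2\leq h(x_{i})-h(y_{i})\leq C\delta\,h(y_{i})\leq C\delta D\leq
C\delta^{1/2}.
$$
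This is impossible for small $\delta$. So every point of $X$ lies within
$\delta/2+\delta^{2}+\delta/4<\delta$ of $Z$.\fin

\medskip
{\bf Proof of Theorem \ref{cartan}.}
Set $u=(f-M_{1})/(M_{1}-M_{2})$, so that $u\leq0$ and $\sup_{B_{r}}u\geq-1$.
For small $t$ we have
\begin{equation}\label{start}
u_{t}(x)\geq-C_{2}\log\frac1t\qquad(x\in B_{r}).
\end{equation}
Indeed, let $\psi$ be an automorphism of $B_{1}$ with $\psi(0)=x$. The supremum
of $u\circ\psi$ over $B_{t}$ is a nonpositive convex function of $\log t$,
which is at least $-1$ at $t=r':=2r/(1+r^{2})$. For $t\leq r'$ it is therefore
at least $-\log t/\log r'$. Since $\psi(B_{t})\subset B(x,Ct)$, (\ref{start})
follows.

Let $L=\log(1/H)$, $T=(2C_{2}+2)L$ and $\epsilon_{j}=L/(j+1)^{2}$. We apply
Lemma \ref{key} with $\delta=\delta_{j}$ and $\epsilon=\epsilon_{j}$. Here
$$
D=(2C_{2}+2)(j+1)^{2}\log(1/\delta_{j}),
$$
which is at most $\delta_{j}^{-1/2}$ for all $j$ if $H_{0}$ is small. Let
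$Z_{j}$ be the resulting hypersurfaces, and let $x\in B_{r}$ lie in none of the
tubes $Z_{j}^{\delta_{j}}$. Note that $\delta_{j}^{2}=\delta_{j+1}$ and
$\delta_{j}^{4}=\delta_{j+2}$. Thus for every $j\geq0$
$$
u_{\delta_{j+1}}(x)\geq-T\quad\Longrightarrow\quad
u_{\delta_{j+2}}(x)>u_{\delta_{j+1}}(x)-\epsilon_{j}.
$$
By (\ref{start}), $u_{\delta_{1}}(x)\geq-2C_{2}L$, and
$\sum\epsilon_{j}<2L$. Induction now gives $u_{\delta_{j}}(x)\geq-T$ for all
$j\geq1$. By upper semicontinuity, $u(x)=\lim u_{\delta_{j}}(x)\geq-T$.\fin

\section{Proofs of Theorems \ref{polar}, \ref{gevrey} and \ref{diffeo}.}
We first record two facts. The volume of $Z$ in a fixed ball is at most
$C\deg Z$, and its volume in $B(x,\delta)$, $x\in Z$, is at least
$c\delta^{2n-2}$ by Lelong's inequality. So for $\delta\leq1$ the set
$Z^{\delta}\cap B_{1}$ is covered by $C\deg Z\cdot\delta^{2-2n}$ balls of
radius $\delta$, and
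\begin{equation}\label{vol}
{\rm vol}(Z^{\delta}\cap B_{1})\leq C\deg Z\cdot\delta^{2}.
\end{equation}

Next, a pluripolar set is a countable union of sets $E\subset B(b,\rho/2)$,
where $b$ and $\rho\leq1$ are rational, and $E\subset\{f=-\infty\}$ for a psh
function $f\not\equiv-\infty$ bounded above in $B(b,\rho)$. Apply Theorem
\ref{cartan} to $f(b+\rho z)$ with $r=1/2$ and $H=\exp(-2^{i})$. For every
large $i$ we obtain
\begin{equation}\label{cover}
E\subset\bigcup_{l\geq i}\big(b+\rho\,(Z_{l}^{\tau_{l}}\cap B_{1})\big),\qquad
\tau_{l}:=\exp(-2^{l}),
\end{equation}
where $Z_{l}$ has size at most $D_{l}:=c\,l^{2}2^{l}$ and $c=c(n)$.

\medskip
{\bf Proof of Theorem \ref{polar}.}
For $\kappa>1$, (\ref{cover}) gives
$\Lambda_{\kappa}(E)\leq\sum_{l\geq i}c\,l^{2}2^{l(1-\kappa)}$, which tends to
$0$ as $i\to\infty$. Since $\Lambda_{\kappa}$ is countably subadditive, the
second statement follows.

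Now let $\Lambda_{1}(E)=0$; we may suppose that $E\subset B_{R}$. Combining a
sequence of coverings, we find tubes $Z_{j}^{\delta_{j}}$ which cover each
point of $E$ infinitely often and satisfy
$\sum\deg Z_{j}/\log(1/\delta_{j})<\infty$. Let $P_{j}$ be a polynomial of
degree $\deg Z_{j}$ defining $Z_{j}$, with $\sup_{B_{R+2}}|P_{j}|=1$. By
Cauchy's inequality, $|P_{j}|\leq\delta_{j}$ in $Z_{j}^{\delta_{j}}\cap B_{R}$.
The functions $(\deg Z_{j})^{-1}\log|P_{j}|$ are nonpositive in $B_{R+2}$, and
their suprema over $B_{R}$ are bounded below by Bernstein's inequality. Hence
they are bounded in $L^{1}(B_{R})$. It follows that
$\sum\log|P_{j}|/\log(1/\delta_{j})$ is an integrable psh function in $B_{R}$
which equals $-\infty$ on $E$.\fin

\begin{Rm}\label{exact}
{\rm Let $A\subset\Co$ be a symmetric Cantor set whose $j$-th generation
consists, for large $j$, of $2^{j}$ intervals of length $e^{-L_{j}}$. It is
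polar exactly when $\sum2^{-j}L_{j}=\infty$, see [C]. Let $E$ be the product of
$A$ and a ball of $\Co^{n-1}$. If $L_{j}=2^{j}/j^{2}$, then $E$ is not
pluripolar although $\Lambda_{\kappa}(E)=0$ for all $\kappa>1$. If
$L_{j}=2^{j}$, then $E$ is pluripolar although $\Lambda_{1}(E)>0$. Indeed, by
the covering which precedes (\ref{vol}), the product of the Cantor measure and
Lebesgue measure gives $Z^{\delta}$ mass at most $C\deg Z/\log(1/\delta)$.}
\end{Rm}

Theorems \ref{gevrey} and \ref{diffeo} follow from the next statement. It uses
the bound for the coefficients in Theorem \ref{cartan}: there are too few
hypersurfaces of a given size to follow a random map.

\begin{Proposition}\label{random}
Let $w\geq0$ be a continuous increasing function on $[0,\infty)$ with
$w(R)/\log R\to\infty$. Let $\nu$ be a probability measure on $\To^{m}$ such
that for some $a>0$ and $\kappa>n$
\begin{equation}\label{frost}
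\nu(B(t,1/R))\leq a\,w(R)^{-\kappa}\qquad(t\in\To^{m},\ R\geq1).
\end{equation}
Let $\Phi_{0}:\To^{m}\to\Co^{n}$ be continuous, and let $\Phi=\Phi_{0}+W$ with
$$
W(t)=\sum_{k\in\Ze^{m}}e^{-w(|k|)}\xi_{k}\,e^{2\pi ik\cdot t},
$$
where the $\xi_{k}$ are independent standard Gaussian vectors of $\Co^{n}$.
Then, almost surely, $\nu(\Phi^{-1}(E))=0$ for all pluripolar sets $E$.
\end{Proposition}
{\bf Proof.}
It suffices to treat the sets $E$ in (\ref{cover}) for one fixed pair $b,\rho$.
Let $l$ be large and $L=2^{l}$. Denote by ${\cal S}_{l}$ the family of all sets
$b+\rho(Z^{\tau_{l}}\cap B_{1})$ with $Z$ of size at most $D_{l}$. Counting
polynomials and using (\ref{vol}), we get
\begin{equation}\label{count}
\#{\cal S}_{l}\leq\exp(CD_{l}^{n+1}),\qquad
{\rm vol}(S)\leq CD_{l}e^{-2L}\quad(S\in{\cal S}_{l}).
\end{equation}
Choose $n<\kappa_{1}<\kappa_{2}<\kappa$, put $q=\lceil L^{\kappa_{1}}\rceil$
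and define $R$ by $w(R)=L^{\kappa_{2}/\kappa}$. Note that $w(R)=o(L)$.

Call a tuple $(t_{1},\dots,t_{q})$ of points of $\To^{m}$ {\em separated} if
their mutual distances are at least $A/R$, where $A=A(m)$ is a large constant.
For such a tuple and large $R$, Ingham's inequality holds:
\begin{equation}\label{ingham}
\sum_{|k|\leq R}\Big|\sum_{j}c_{j}e^{2\pi ik\cdot t_{j}}\Big|^{2}\geq
\sum_{j}|c_{j}|^{2}.
\end{equation}
To see this, insert the weight $\chi(k/R)$, where $0\leq\chi\leq1$ is a smooth
bump supported in the unit ball. By Poisson's formula and the rapid decay of
$\widehat\chi$, the matrix of the resulting form is
$R^{m}(\widehat\chi(0)I+Y)$, where $\|Y\|\leq\widehat\chi(0)/2$ for large $A$.

By (\ref{ingham}), the covariance matrix of the complex Gaussian vector
$(\Phi(t_{1}),\dots,\Phi(t_{q}))\in\Co^{nq}$ is at least $e^{-2w(R)}I$. Its
density is therefore at most $e^{2nqw(R)}$, and for $S\in{\cal S}_{l}$
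\begin{equation}\label{joint}
{\rm Prob}\{\Phi(t_{j})\in S\ \mbox{for all}\ j\}\leq
\big(e^{2nw(R)}\,{\rm vol}(S)\big)^{q}.
\end{equation}

Suppose that $\nu(\Phi^{-1}(S))>l^{-2}$. By (\ref{frost}), a union of $q$ balls
of radius $A/R$ has measure at most $CqL^{-\kappa_{2}}\leq l^{-2}/2$. Choosing
the points one after another, we see that the separated tuples in
$\Phi^{-1}(S)$ have product measure at least $(l^{-2}/2)^{q}$. Markov's
inequality, (\ref{joint}) and (\ref{count}) now give
$$
{\rm Prob}\{\nu(\Phi^{-1}(S))>l^{-2}\}\leq
\big(Cl^{2}D_{l}\,e^{2nw(R)-2L}\big)^{q}\leq e^{-qL}.
$$
We have $qL\geq L^{\kappa_{1}+1}$, while $D_{l}^{n+1}\leq Cl^{2n+2}L^{n+1}$. So
the sum of these probabilities over all $S\in{\cal S}_{l}$ and all large $l$ is
finite. By the Borel--Cantelli lemma, almost surely
$\nu(\Phi^{-1}(S))\leq l^{-2}$ for all large $l$ and all $S\in{\cal S}_{l}$. On
this event (\ref{cover}) shows that the outer $\nu$-measure of $\Phi^{-1}(E)$
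is at most $\sum_{l\geq i}l^{-2}$ for every large $i$.\fin

\medskip
The series $W$ is almost surely of class $C^{\infty}$. It lies in any given
neighbourhood of zero with positive probability, because its tail is small with
high probability and is independent of the first terms.

\medskip
{\bf Proof of Theorem \ref{gevrey}.}
Let $\nu$ be Lebesgue measure and $w(R)=R^{1/s}$. Then (\ref{frost}) holds with
$\kappa=ms>n$, and $W\in G^{s}$ almost surely. Take
$\Phi_{0}(t)=(e^{2\pi it_{1}},\dots,e^{2\pi it_{m}},0,\dots,0)$. If $W$ is small
in $C^{1}$, the map $\Phi$ is an embedding, and Proposition \ref{random} gives
the result.\fin

\medskip
{\bf Proof of Theorem \ref{diffeo}.}
After a dilation and a translation, $K$ lies in the interior of a fundamental
cube of $\To^{2n}$. By Frostman's lemma, $K$ carries a probability measure
$\nu$ with $\nu(B(t,1/R))\leq a(\log(1+R))^{-\kappa}$ for $R\geq1$. Take
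$n<\kappa'<\kappa$ and $w(R)=(\log(1+R))^{\kappa/\kappa'}$. Then (\ref{frost})
holds with the exponent $\kappa'$. Apply Proposition \ref{random} with a
continuous $\Phi_{0}$ equal to the identity on $K$. Almost surely the map
$z\mapsto z+W(z)$ sends $K$ to a set which is not pluripolar. This map is a
diffeomorphism of $\Co^{n}$ when $W$ is small.\fin

\begin{Rm}
{\rm For comparison, here is a short proof of the known result for
$1\leq s<n/m$. The components of $\Phi\in G^{s}$ lie in the Banach algebra with
norm $\sum|\widehat\varphi(k)|e^{c|k|^{1/s}}$. By linear algebra there is a
polynomial $P_{D}$ of degree at most $D$, with largest coefficient $1$, such
that the Fourier coefficients of $P_{D}\circ\Phi$ vanish for
$|k|\leq c'D^{n/m}$. Hence $v_{D}:=D^{-1}\log|P_{D}|\leq C-c''D^{n/(ms)-1}$ on
$\Phi(\To^{m})$, and the psh function $\sum i^{-2}v_{2^{i}}\not\equiv-\infty$
equals $-\infty$ there.}
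\end{Rm}

\section{Remez Inequality on Fractal Sets.}
Here we prove the results of section 1.3. Both pass through an intermediate
condition. By Schottky's theorem there is an absolute constant $C_{0}\geq2$
such that a holomorphic function $g$ in the unit disk which omits the values
$3$ and $4$ and satisfies $|g(0)|\leq2$ is bounded by $C_{0}$ in the disk of
radius $5/8$.

\begin{Df}
A probability measure $\mu$ on $B_{1}$ {\em decays near graphs} if there are
$C,b,\beta>0$ such that
\begin{equation}\label{graph}
\mu\{z:\ z'\in B(x,\rho),\ |z_{p}-g(z')|<\delta\}\leq C\rho^{-b}\delta^{\beta}
\end{equation}
whenever $1\leq p\leq n$, $z'=(z_{1},\dots,z_{p-1})$, $0<\rho\leq1$, $\delta>0$,
and $g$ is holomorphic in $B(x,2\rho)\subset\Co^{p-1}$ with $|g|\leq C_{0}$.
For $p=1$ the function $g$ is a constant and there is no condition on $z'$.
\end{Df}
The next proof uses a cylindrical decomposition, as in the analytic
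parametrization of algebraic sets [Y].

\begin{Lm}\label{tubes}
A measure which decays near graphs satisfies condition {\rm (b)} of Theorem
\ref{remez}.
\end{Lm}
{\bf Proof.}
We show by induction on $p$ that there are $b_{p}\geq1$ and $d_{p}>0$ such that
\begin{equation}\label{ind}
\mu(Z^{\delta}\times\Co^{n-p})\leq CD^{b_{p}}\delta^{d_{p}}
\end{equation}
for every hypersurface $Z\subset\Co^{p}$ of degree at most $D$. We may suppose
that $\delta<1$. For $p=1$ this follows from (\ref{graph}), since only the
points of $Z$ of modulus at most $2$ matter.

Let $p>1$ and $Z=\{P=0\}$ with $P$ square-free. We delete the components
$\{z_{p}=3\}$ and $\{z_{p}=4\}$, if present, as their tubes miss $B_{1}$. If
$P$ does not depend on $z_{p}$, the induction hypothesis applies. Otherwise
consider the product of $P(z',3)$, $P(z',4)$, and the leading coefficient and
discriminant of $P$ with respect to $z_{p}$. It is a nonzero polynomial in $z'$
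of degree at most $CD^{2}$. Let $\Delta\subset\Co^{p-1}$ be its zero set, and
let $\delta\leq\rho\leq1$. By the induction hypothesis,
$$
\mu\{z:\ \dist(z',\Delta)<10\rho\}\leq CD^{2b_{p-1}}\rho^{d_{p-1}}.
$$

Cover the remaining points $z'$ of the unit ball by $C\rho^{2-2p}$ balls
$B(x,\rho)$ with $\dist(x,\Delta)\geq10\rho$. Over $B(x,10\rho)$ the set $Z$ is
a union of at most $D$ graphs of holomorphic functions which omit $3$ and $4$.
Let $z\in B_{1}$ and $z'\in B(x,\rho)$, and suppose that $(z',z_{p})$ is within
$\delta$ of a point $(\zeta,g(\zeta))$ of one of these graphs. Then
$\zeta\in B(x,2\rho)$ and $|g(\zeta)|\leq2$. Schottky's theorem on the complex
lines through $\zeta$ gives $|g|\leq C_{0}$ in
$B(\zeta,5\rho)\supset B(x,3\rho)$. By Cauchy's inequality,
$|z_{p}-g(z')|<C\delta/\rho$. So (\ref{graph}) yields
$$
\mu(Z^{\delta}\times\Co^{n-p})\leq CD^{2b_{p-1}}\rho^{d_{p-1}}+
CD\rho^{2-2p-b}(\delta/\rho)^{\beta}.
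$$
Taking for $\rho$ a small power of $\delta$, we obtain (\ref{ind}).

Finally, $\mu(Z^{\delta})\leq\mu(Z^{\delta})^{1/b_{n}}\leq
CD\delta^{d_{n}/b_{n}}$ for $Z\subset\Co^{n}$.\fin

\medskip
{\bf Proof of Theorem \ref{remez}.}
(b)$\Rightarrow$(a). By (\ref{sum}), the tubes of Theorem \ref{cartan} have
total measure less than $CH^{d/2}$. Enlarging $C$, we may suppose that
$CH_{0}^{d/2}\geq1$. Define $H\leq H_{0}$ by $CH^{d/2}=\mu(\omega)$. Then some
point of $\omega$ lies outside the tubes, and so
$$
\sup_{\omega}f\geq M_{1}-\frac{2c}{d}(M_{1}-M_{2})\log\frac{C}{\mu(\omega)} .
$$

(a)$\Rightarrow$(c). Let $\deg Q\leq k$ and $\|Q\|=1$. By Bernstein's
inequality, $f=\log|Q|$ satisfies (\ref{m1m2}) with $M_{1}=0$ and
$M_{2}=k\log r$. Applying (a) to $\omega=B_{r}\cap\{|Q|<\epsilon\}$, we get the
inequality of (c) with $\alpha=1/(ck\log(1/r))$. This exceeds
$(2n-2)/\sigma_{k}$ for large $k$, because $\sigma_{k}/k\to\infty$.

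(c)$\Rightarrow$(b). By Lemma \ref{tubes} it is enough to check (\ref{graph}).
We cover the graph by pieces of algebraic hypersurfaces, in the manner of
Bombieri and Pila [BP]. We may suppose that $\eta:=\delta^{1/\sigma_{k}}<1$.
Let $y\in\Co^{n-1}$ consist of all coordinates of $z$ other than $z_{p}$, and
regard $g$ as a function of $y$. Cover the set
$\{|y|<1,\ z'\in B(x,\rho)\}$ by $C(\rho\eta)^{2-2n}$ balls $B(y_{i},\rho\eta)$
centered in it. Vanishing to order $\sigma_{k}$ at $y_{i}$ imposes
$\binom{\sigma_{k}+n-2}{n-1}$ linear conditions. Hence there is a polynomial
$Q_{i}(y,z_{p})$ of degree at most $k$ with $\|Q_{i}\|=1$ such that
$Q_{i}(y,g(y))$ vanishes to order $\sigma_{k}$ at $y_{i}$. This function is
bounded by $C(k,n)$ in $B(y_{i},\rho)$. By the Schwarz lemma it is at most
$C\eta^{\sigma_{k}}=C\delta$ in $B(y_{i},\rho\eta)$. Thus the part of the set
(\ref{graph}) lying in $B_{1}$ is covered by the sets $\{|Q_{i}|<C\delta\}$,
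and its measure is at most
$$
C\rho^{2-2n}\delta^{\alpha-(2n-2)/\sigma_{k}}.
$$

Lastly, (b) implies that $\mu(E)\leq C\Lambda_{2}(E)$. So $\mu$ vanishes on
pluripolar sets by Theorem \ref{polar}.\fin

\medskip
{\bf Proof of Theorem \ref{ifs}.}
For a word $v=i_{1}\dots i_{j}$ write $g_{v}=g_{i_{1}}\circ\dots\circ g_{i_{j}}$.
The maps $g_{i}$ uniformly contract the Kobayashi metric of $B_{1}$, so
${\rm diam}\,g_{v}(B_{1})\leq C\theta^{j}$ with $\theta<1$. Let
$0<\lambda<1$ be a lower bound for the singular values of the differentials
$dg_{i}$ on $\overline{B}_{1}$. The measure $\mu$ is the distribution of
$z=\lim g_{i_{1}\dots i_{j}}(0)$, where the letters are independent and equal
$i$ with probability $p_{i}$.

Suppose that no nonzero holomorphic function in $B_{1}$ vanishes on $K$. By
Lemma \ref{tubes} we have to check (\ref{graph}). We use an escape argument of
the kind applied to self-similar measures in [KLW]. Call a bounded holomorphic
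function $F\not\equiv0$ in $B_{1}$ {\em regular} if
$\sup_{B_{r}}|F|\geq\lambda^{4}\sup_{B_{1}}|F|$. By Montel's theorem there is
$c>0$ such that $\max_{K}|F|\geq2c\sup_{B_{1}}|F|$ for all regular $F$. By
Cauchy's inequality there is then an integer $\ell$ such that for every regular
$F$
\begin{equation}\label{escape}
|F|\geq c\sup_{B_{1}}|F|\quad\mbox{on }\ g_{v}(B_{1})\
\mbox{ for some word }v\mbox{ of length }\ell .
\end{equation}

Let $h(z)=z_{p}-g(z')$ be as in (\ref{graph}). Choose $j_{0}\leq C\log(2/\rho)$
so that ${\rm diam}\,g_{v}(B_{1})<\rho$ for words of length $j_{0}$. Fix the
first $j_{0}$ letters. We may suppose that the corresponding set $g_{v}(B_{1})$
meets $\{z'\in B(x,\rho)\}$. Then for $j\geq j_{0}$ the functions
$F_{j}=h\circ g_{i_{1}\dots i_{j}}$ are holomorphic in $B_{1}$ and bounded by
$C_{0}+1$. Put $S_{j}=\sup_{B_{1}}|F_{j}|$. Since $|dh|\geq1$,
$$
S_{j}\geq|dF_{j}(0)|\geq\lambda^{j},\qquad
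S_{j+1}\leq\sup_{B_{r}}|F_{j}|\leq S_{j}.
$$
If $F_{j}$ is not regular, then $S_{j+1}<\lambda^{4}S_{j}$. So, whatever the
letters are, at most $J/4+C$ of the functions $F_{j}$, $j_{0}\leq j<J$, fail to
be regular.

Select indices with regular $F_{j}$ successively, taking each time the first
one which exceeds the previous by at least $\ell$. These are stopping times,
and at least $(3J/4-j_{0}-C)/\ell$ of them are less than $J$. At each of them,
with conditional probability at least $\gamma:=(\min p_{i})^{\ell}$, the next
$\ell$ letters form a word satisfying (\ref{escape}) for $F_{j}$. If this
happens for some $j<J$, then $|h(z)|\geq cS_{j}\geq c\lambda^{J}$. Consequently,
$$
\mu\{z'\in B(x,\rho),\ |h(z)|<c\lambda^{J}\}\leq
\exp\big(-\gamma(3J/4-j_{0}-C)/\ell\big)
$$
for all $J\geq0$. In view of the bound for $j_{0}$, this gives (\ref{graph}).

Now let the maps be affine, and let $F\not\equiv0$ be holomorphic in $B_{1}$
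and vanish on $K$. Let $x\in K$ be the fixed point of $g_{1}$, and let $N$ be
the order of $F$ at $x$. For large $j$ the function $F_{j}=F\circ g_{1}^{j}$
is holomorphic and bounded by $C$ in $B(x,c\theta^{-j})$ and vanishes on $K$.
Moreover, $S_{j}:=\sup_{B(x,1)}|F_{j}|\geq c\lambda^{Nj}$. By the three circles
theorem, $|F_{j}|\leq S_{j}R^{N'}$ in $B(x,R)$ for $1\leq R\leq c\theta^{-j}$,
with $N'$ independent of $j$. So a subsequence of $F_{j}/S_{j}$ converges to a
nonzero polynomial, which vanishes on $K$.\fin

\begin{Rm}
{\rm The graph over $[0,1]$ of the Weierstrass function
$\sum_{k\geq0}a^{k}\cos(2\pi b^{k}x)$, where $b\geq2$ is an integer and
$1/b\leq a<1$, is the attractor of the maps
$$
(x,y)\mapsto\Big(\frac{x+j}{b},\ ay+\cos\frac{2\pi(x+j)}{b}\Big),\qquad
0\leq j<b .
$$
After a rescaling of the two coordinates they satisfy the assumptions of
Theorem \ref{ifs}. The function is nowhere differentiable, so its graph lies in
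no analytic curve. Hence this graph is not pluripolar in $\Co^{2}$, and the
traces of psh functions to it satisfy the inequality of Theorem
\ref{remez}\,(a) with respect to the measure $dx$.}
\end{Rm}

\end{document}
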